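\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Id}{\mathrm{Id}}

\title{Spatial random permutations with $L^1$ cost: auxiliary variables and positive correlation in the Bruhat order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Increasing events in the strong Bruhat order are positively correlated for a uniform random permutation. Johnson, Leader and Long asked whether the same is true for one-dimensional spatial random permutations, in which a permutation of points on a line is penalized by its total displacement. We prove that it is, for every configuration of points and every temperature. This settles their equally spaced case, which is the Mallows model with Spearman's footrule, and their middle gap case.

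The proof starts from the auxiliary variables of Zhong's hit and run algorithm. After sorting these variables, the random permutation becomes a product of independent shuffles of intervals. The endpoints of the intervals are positively correlated, and the censoring inequality transfers this property to the permutation.

We also prove converses. If the initial and final point sets may differ, then the increasing cost functions for which the inequality always holds are exactly the affine ones. For equally spaced points, it fails at low temperature for every convex cost that is not affine.
\end{abstract}

\section{Introduction}\label{S1}

Correlation inequalities are among the few tools of probabilistic combinatorics that apply at every value of the parameters of a model. The Harris--Kleitman inequality \cite{Har,Kle} states that two increasing events are positively correlated under a product measure. The FKG inequality \cite{FKG} extends this to log-supermodular measures on distributive lattices. On the symmetric group $S_n$, a natural notion of increasing event is given by the strong Bruhat order. Put
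\begin{equation}\label{height}
h_\sigma(p,q):=\#\{i\le p:\sigma(i)>q\},\qquad 0\le p,q\le n.
\end{equation}
Then $\sigma\le\tau$ in this order if and only if $h_\sigma(p,q)\le h_\tau(p,q)$ for all $p,q$ \cite[Theorem 2.1.5]{BB}. Examples of increasing functions are the number of inversions, the total displacement $\sum_i|\sigma(i)-i|$, and the largest displacement $\max_i|\sigma(i)-i|$. For $n\geq 3$ the Bruhat order is not a lattice, so the FKG inequality does not apply to it.

This paper concerns the following model. Let $x_1\le\dots\le x_n$ and $y_1\le\dots\le y_n$ be real numbers, let $V:[0,\infty)\to\mathbb{R}$ be nondecreasing, and let $\beta>0$. The associated \emph{spatial random permutation} has law
\begin{equation}\label{spatial}
\PP_{V,\beta}(\sigma)\propto\exp\Big(-\beta\sum_{i=1}^nV\big(|x_i-y_{\sigma(i)}|\big)\Big).
\end{equation}
Our main interest is the $L^1$ cost $V(u)=u$, for which we write
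\begin{equation}\label{L1}
\PP_\beta(\sigma)\propto\exp\Big(-\beta\sum_{i=1}^n|x_i-y_{\sigma(i)}|\Big).
\end{equation}

Johnson, Leader and Long \cite{JLL} asked whether Bruhat-increasing events are positively correlated under such measures when $x_i=y_i$ for all $i$. They singled out three cases:
\begin{itemize}
\item \emph{equally spaced points}: $V(u)=u$ and $x_i=i$;
\item \emph{the middle gap}: $V(u)=u$, with $x_i=0$ for $i\le n/2$ and $x_i=1$ otherwise;
\item \emph{fixed points}: $V(u)=1_{u>0}$ and $x_i=i$.
\end{itemize}

We show in Theorem \ref{main} that the answer is yes for the $L^1$ cost, for all $n$, all $\beta$, and all point sets, equal or not. This includes the first two cases. For general $V$ the answer is no. Theorem \ref{allV} shows that only affine $V$ give positive correlation for all point sets and all $\beta$. Proposition \ref{convex} shows that on equally spaced points every other convex cost, including the $L^2$ cost, fails at low temperature. We do not decide the third case.

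The proof rests on an idea that Zhong \cite{Zho} used for sampling. If each place $i$ is given a suitable random threshold, then the $L^1$ model becomes, conditionally, the uniform measure on a set of permutations with one-sided restrictions. This conditional measure is not monotone in the thresholds, so it cannot be used as it stands. We condition instead on the thresholds \emph{sorted into increasing order}. The permutation then factors as $\tau'\tau^{-1}$, where $\tau$ and $\tau'$ are independent and each is uniform subject to one-sided restrictions. The sorted thresholds are positively correlated, and the law of $\tau'\tau^{-1}$ is both positively correlated and stochastically increasing in them. These three facts give the theorem.

Sections \ref{S1.1} and \ref{S1.2} describe the earlier work on which we build.

\subsection{Correlation inequalities for permutations}\label{S1.1}

Fishburn, Doyle and Shepp \cite{FDS} proved positive correlation for increasing functions of the set of fixed points of a uniform permutation. For the Bruhat order, the closest earlier work is \cite{JLL}. It proves positive correlation for the uniform measure and for the Mallows measure with Kendall's $\tau$, and shows that the corresponding statement for the weak order is false. The uniform case also appears in Lacoin's study of the adjacent transposition shuffle \cite{Lac}.

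The method of \cite{JLL} writes the permutation as an increasing function of independent insertion choices. Under (\ref{L1}) those choices are dependent, because the cost of an insertion depends on the earlier ones. To our knowledge the equally spaced case has remained open.

We use two known properties of shuffles. Shuffling two adjacent places is monotone for the functions (\ref{height}) \cite{Wil,Lac}. Moreover, when one starts from the minimal state, extra shuffles can only increase the law. The latter is the censoring inequality of Peres and Winkler \cite{PW}, which was applied to permutations in \cite{Lac}. That monotone dynamics with comparable jumps preserve positive correlation goes back to Harris \cite{Har2}. We include short proofs of the cases that we need.

\subsection{Spatial random permutations and auxiliary variables}\label{S1.2}

For $x_i=y_i=i$, the measure (\ref{L1}) is the Mallows model \cite{Mal} with Spearman's footrule. Its band structure was studied by Fyodorov and Muirhead \cite{FM}, and its cycles by Zhong \cite{Zho2}. For other costs in one dimension, see Biskup and Richthammer \cite{BR} on Gibbs measures and Drogin and Hern\'andez \cite{DH} on the localization of cycles.

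Andersen and Diaconis \cite{AD} introduced auxiliary variables that turn the $L^2$ model into uniform measures with one-sided restrictions. Zhong \cite{Zho} found the $L^1$ version, which is the one we use, and bounded the mixing times of both resulting Markov chains. The sequential construction of permutations with one-sided restrictions is classical; see \cite{DGH}.

Products of interval shuffles also occur in the work of Goulden and Jackson \cite{GJ} and Stembridge \cite{Ste} on immanants. Their expansions express the permutation weights of any totally nonnegative matrix as a mixture of such products. What matters here is that for the $L^1$ cost the mixing law is itself positively correlated. This is special: the matrix of the $L^2$ model is totally positive, and yet the inequality fails for it.

\bigskip

Section \ref{S2} represents the $L^1$ model by interval shuffles. Section \ref{S3} states and proves the correlation inequality. Section \ref{S4} turns to general costs, and contains a comparison theorem and the converse results.

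Throughout, $[n]=\{1,\dots,n\}$, and $[a,b]=\{a,\dots,b\}$ when $a,b$ are places. Permutations are multiplied by $(\sigma\tau)(i)=\sigma(\tau(i))$, and $\Id$ is the identity. The words ``increasing'' and ``decreasing'' are meant in the weak sense.

\section{Auxiliary variables and interval shuffles}\label{S2}

The aim of this section is Theorem \ref{rep}, which builds a sample from $\PP_\beta$ out of $2n$ shuffles of random intervals. Section \ref{S2.1} treats one-sided restrictions, and Section \ref{S2.2} introduces the thresholds.

\subsection{Permutations with one-sided restrictions}\label{S2.1}

For an interval $I\subseteq[n]$, let $S_I$ be the group of permutations that fix every point outside $I$. The \emph{shuffle of $I$} is the Markov kernel $K_I$ on $S_n$ that moves from $\sigma$ to $\sigma g$, with $g$ uniform on $S_I$. Note that
\begin{equation}\label{absorb}
K_IK_J=K_J\qquad\text{if }I\subseteq J.
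\end{equation}
Call a sequence of integers $r=(r_1,\dots,r_n)$ \emph{admissible} if it is increasing and $a\le r_a\le n$ for every $a$. For such $r$, put
\[
\mathcal{S}_r:=\{\tau\in S_n:\tau(a)\le r_a\text{ for every }a\in[n]\}.
\]

\begin{lemma}\label{onesided}
Let $r$ be admissible. Then $|\mathcal{S}_r|=\prod_{a=1}^n(r_a-a+1)$. If $g_1,\dots,g_n$ are independent and $g_a$ is uniform on $S_{[a,r_a]}$, then $g_1g_2\cdots g_n$ is uniform on $\mathcal{S}_r$.
\end{lemma}

\begin{proof}
Let $\tau=g_1\cdots g_n$, fix $a$, and put $w=g_1\cdots g_{a-1}$. Since $g_b$ fixes $1,\dots,b-1$, we have $\tau(i)=w(i)$ for $i<a$, and $\tau(a)=w(g_a(a))$. Since $r$ is increasing, $w$ preserves the set $[r_a]$. Hence $w$ maps $[a,r_a]$ onto $[r_a]\setminus\{\tau(1),\dots,\tau(a-1)\}$.

Given $g_1,\dots,g_{a-1}$, the value $\tau(a)$ is therefore uniform on this set, which has $r_a-a+1$ elements. So $\tau\in\mathcal{S}_r$, and each element of $\mathcal{S}_r$ has probability $\prod_a(r_a-a+1)^{-1}$.
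\end{proof}

\subsection{Sorted thresholds}\label{S2.2}

For $t\in\mathbb{R}$, define
\[
R(t):=\#\{i:x_i\le t\},\qquad C(t):=\#\{j:y_j\le t\}.
\]
For $a\in[n]$, put $z_a:=\max\{x_a,y_a\}$ and
\[
\varphi_a(t):=e^{-2\beta t}\,(R(t)-a+1)_+\,(C(t)-a+1)_+ .
\]
The function $\varphi_a$ is integrable, and it is positive exactly when $t\ge z_a$. Let $T=(T_1,\dots,T_n)$ have density proportional to
\begin{equation}\label{density}
1_{t_1<\dots<t_n}\prod_{a=1}^n\varphi_a(t_a).
\end{equation}
Thus $T$ takes values in
\[
\mathcal{T}:=\{t\in\mathbb{R}^n:t_1<\dots<t_n,\ t_a\ge z_a\text{ for every }a\}.
\]
For $t\in\mathcal{T}$, the sequences $r(t)=(R(t_a))_{a\in[n]}$ and $c(t)=(C(t_a))_{a\in[n]}$ are admissible. We define a probability measure on $S_n$ by
\begin{equation}\label{nut}
\nu_t:=\delta_{\Id}\,K_{[1,C(t_1)]}\cdots K_{[n,C(t_n)]}\,K_{[n,R(t_n)]}\cdots K_{[1,R(t_1)]}.
\end{equation}

\begin{theorem}\label{rep}
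For every $\pi\in S_n$, we have $\PP_\beta(\pi)=\EE[\nu_T(\pi)]$.
\end{theorem}

\begin{remark}
The proof introduces thresholds $b_i=\max\{x_i,y_{\pi(i)}\}+E_i$, where the $E_i$ are independent exponential variables of rate $2\beta$. For $x_i=y_i=i$ these are exactly the auxiliary variables of \cite[Section 2.2]{Zho}. The vector $T$ is their increasing rearrangement.
\end{remark}

\begin{remark}
Sorting is essential for Section \ref{S3}. Take $n=3$, and let $\sigma$ be uniform subject to $\sigma(i)\le b_i$ for all $i$. The maximal permutation $321$ has probability $1/4$ when $b=(3,2,3)$, and only $1/6$ when $b=(3,3,3)$. So raising a labelled threshold can make an increasing event less likely.
\end{remark}

\begin{proof}[Proof of Theorem \ref{rep}]
The inverse of a uniform element of $S_I$ is uniform on $S_I$. By Lemma \ref{onesided}, $\nu_t$ is therefore the law of $\tau'\tau^{-1}$, where $\tau$ and $\tau'$ are independent and uniform on $\mathcal{S}_{r(t)}$ and $\mathcal{S}_{c(t)}$, respectively. The same lemma shows that on $\mathcal{T}$ the density (\ref{density}) equals
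\[
e^{-2\beta\sum_at_a}\,|\mathcal{S}_{r(t)}|\,|\mathcal{S}_{c(t)}|.
\]

We have $\tau'\tau^{-1}=\pi$ exactly when $\tau'=\pi\tau$. Also, $i\le R(t)$ is equivalent to $x_i\le t$, and $j\le C(t)$ is equivalent to $y_j\le t$. Hence, with a constant of proportionality that does not depend on $\pi$,
\begin{equation}\label{unsort}
\EE[\nu_T(\pi)]\propto\sum_{\tau\in S_n}\int_{t_1<\dots<t_n}\prod_{a=1}^n e^{-2\beta t_a}\,1_{t_a\ge\max\{x_{\tau(a)},\,y_{\pi\tau(a)}\}}\,dt .
\end{equation}
We were free to omit the conditions $t_a\ge z_a$. Indeed, where the integrand is nonzero, at least $a$ of the $x_i$ and at least $a$ of the $y_j$ are at most $t_a$.

In the term indexed by $\tau$, substitute $b_{\tau(a)}=t_a$. The $n!$ resulting regions of integration partition $\mathbb{R}^n$ up to a null set. So the right side of (\ref{unsort}) equals
\[
\prod_{i=1}^n\int_{\max\{x_i,y_{\pi(i)}\}}^\infty e^{-2\beta b}\,db
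=(2\beta)^{-n}\exp\Big(-2\beta\sum_{i=1}^n\max\{x_i,y_{\pi(i)}\}\Big).
\]
Finally, $2\max\{x,y\}=x+y+|x-y|$, and $\sum_i(x_i+y_{\pi(i)})$ does not depend on $\pi$. Thus $\EE[\nu_T(\pi)]$ is proportional to $\PP_\beta(\pi)$. Both are probability measures, so they agree.
\end{proof}

\section{Positive correlation for the $L^1$ model}\label{S3}

We now prove the correlation inequality. Section \ref{S3.1} collects the general facts that are needed, and Section \ref{S3.2} applies them to the representation in Theorem \ref{rep}.

\subsection{Background on association and stochastic order}\label{S3.1}

All functions below are bounded and measurable, and subsets of $\mathbb{R}^n$ carry the coordinatewise order. A probability measure $\mu$ on a partially ordered set is \emph{associated} \cite{EPW} if $\Cov_\mu(f,g)\ge0$ for all increasing $f$ and $g$. We write $\mu\preceq\mu'$ if $\mu(f)\le\mu'(f)$ for all increasing $f$.

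A Markov kernel $K$ between partially ordered sets is \emph{monotone} if $Kf$ is increasing whenever $f$ is. For such a kernel, $\mu\preceq\mu'$ implies $\mu K\preceq\mu'K$. A probability measure $\nu$ on $S_n$ is \emph{decreasing} if $\sigma\mapsto\nu(\sigma)$ is a decreasing function.

We use Harris's inequality in the following form \cite{Har,EPW}: the joint law of finitely many independent real random variables is associated. The next lemma is standard.

\begin{lemma}\label{mixture}
Let $\mu$ be associated, and let $K$ be a monotone kernel such that $K(x,\cdot)$ is associated for every $x$. Then $\mu K$ is associated.
\end{lemma}

\begin{proof}
For increasing $f$ and $g$, both terms on the right side of
\[
\Cov_{\mu K}(f,g)=\int\Cov_{K(x,\cdot)}(f,g)\,\mu(dx)+\Cov_\mu(Kf,Kg)
\]
are nonnegative.
\end{proof}

\subsection{The correlation inequality}\label{S3.2}

Here is our main theorem.

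\begin{theorem}\label{main}
For all $n\ge1$, all $x_1\le\dots\le x_n$ and $y_1\le\dots\le y_n$, and all $\beta>0$, the measure $\PP_\beta$ is associated in the strong Bruhat order. In particular, any two increasing events $A,B\subseteq S_n$ satisfy
\[
\PP_\beta(A\cap B)\ge\PP_\beta(A)\,\PP_\beta(B).
\]
\end{theorem}

\begin{remark}
The choice $x_i=y_i=i$ gives the equally spaced case of \cite{JLL}, and $x_i=y_i=1_{i>n/2}$ gives the middle gap case. Taking all the points equal recovers the inequality for the uniform measure.
\end{remark}

\begin{remark}
The inequality persists after conditioning on the values of $\sigma$ at any set of places. Let $I$ and $J$ be the sets of remaining places and values. The conditional law of the bijection $I\to J$ is (\ref{L1}) for the points $(x_i)_{i\in I}$ and $(y_j)_{j\in J}$. By (\ref{height}), the Bruhat order restricted to the conditioning event is the Bruhat order of these bijections.
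\end{remark}

The proof uses three lemmas. The first concerns a single shuffle.

\begin{lemma}\label{shuffle}
For every interval $I\subseteq[n]$, the following hold.
\begin{enumerate}
\item[(a)] The kernel $K_I$ is monotone.
\item[(b)] If $\nu$ is associated, then so is $\nu K_I$.
\item[(c)] If $\nu$ is decreasing, then so is $\nu K_I$, and $\nu\preceq\nu K_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statement is trivial for $|I|=1$. We first treat $|I|=2$ and then pass to longer intervals.

\paragraph{Part 1}
Let $I=\{k,k+1\}$. Let $\sigma^-$ and $\sigma^+$ be obtained from $\sigma$ by putting its values at the places $k,k+1$ in increasing and in decreasing order, respectively. Then $K_I(\sigma,\cdot)$ is uniform on $\{\sigma^-,\sigma^+\}$.

For $p\ne k$ we have $h_{\sigma^\pm}(p,q)=h_\sigma(p,q)$. The difference $h_\sigma(k+1,q)-h_\sigma(k-1,q)$ counts how many of $\sigma(k),\sigma(k+1)$ exceed $q$. Hence
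\begin{align*}
h_{\sigma^+}(k,q)&=\min\{h_\sigma(k-1,q)+1,\ h_\sigma(k+1,q)\},\\
h_{\sigma^-}(k,q)&=\max\{h_\sigma(k-1,q),\ h_\sigma(k+1,q)-1\}.
\end{align*}
It follows that $\sigma^-\le\sigma^+$, and that both maps $\sigma\mapsto\sigma^\pm$ preserve the order. Since $K_If(\sigma)=\frac12(f(\sigma^-)+f(\sigma^+))$, this proves (a).

A measure supported on two comparable points is associated. So (b) follows from (a) and Lemma \ref{mixture}.

Now let $\nu$ be decreasing. Then $\nu K_I(\sigma)=\frac12(\nu(\sigma^-)+\nu(\sigma^+))$ is decreasing. For increasing $f$,
\[
\nu K_I(f)-\nu(f)=\frac12\sum_{\sigma:\,\sigma=\sigma^-}\big(\nu(\sigma^-)-\nu(\sigma^+)\big)\big(f(\sigma^+)-f(\sigma^-)\big)\ge0.
\]
This proves (c).

\paragraph{Part 2}
The class of kernels on $S_n$ satisfying (a), (b) and (c) is closed under products and under limits. For $I=[k,l]$ with $k<l$, put
\[
Q=K_{\{k,k+1\}}K_{\{k+1,k+2\}}\cdots K_{\{l-1,l\}}.
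\]
This kernel multiplies on the right by a random element of $S_I$. The law of that element gives positive mass to the identity and to every adjacent transposition in $S_I$. The corresponding random walk on $S_I$ is irreducible and aperiodic, with uniform stationary law. Hence $Q^m\to K_I$ as $m\to\infty$, and the lemma follows from Part 1.
\end{proof}

The second lemma is where censoring enters.

\begin{lemma}\label{compare}
For every $t\in\mathcal{T}$, the measure $\nu_t$ is associated. If $t,t'\in\mathcal{T}$ and $t_a\le t'_a$ for all $a$, then $\nu_t\preceq\nu_{t'}$.
\end{lemma}

\begin{proof}
A point mass is associated, so the first claim follows from (\ref{nut}) and Lemma \ref{shuffle}(b).

For the second claim, let $I_1,\dots,I_{2n}$ and $J_1,\dots,J_{2n}$ be the intervals that occur in (\ref{nut}) for $t$ and $t'$, respectively. Since $R$ and $C$ are increasing, $I_j\subseteq J_j$ for every $j$. Put
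\[
\rho_j=\delta_{\Id}K_{I_1}\cdots K_{I_j},\qquad\rho'_j=\delta_{\Id}K_{J_1}\cdots K_{J_j}.
\]
The identity is the minimum of the Bruhat order, so $\delta_{\Id}$ is decreasing. By Lemma \ref{shuffle}(c), every $\rho_j$ is decreasing.

We have $\rho_0=\rho_0'$. If $\rho_{j-1}\preceq\rho'_{j-1}$, then
\[
\rho_j\ \preceq\ \rho_jK_{J_j}\ =\ \rho_{j-1}K_{J_j}\ \preceq\ \rho'_{j-1}K_{J_j}\ =\ \rho'_j,
\]
by Lemma \ref{shuffle}(c), by (\ref{absorb}), and by Lemma \ref{shuffle}(a), in that order. By induction, $\rho_{2n}\preceq\rho'_{2n}$.
\end{proof}

The third lemma concerns the thresholds.

\begin{lemma}\label{thresholds}
The law of $T$ on $\mathcal{T}$ is associated.
\end{lemma}

\begin{proof}
Put $G_{n+1}\equiv1$. For $a=n,\dots,1$ and $s\in[-\infty,\infty)$, put
\[
G_a(s):=\int_s^\infty\varphi_a(t)\,G_{a+1}(t)\,dt .
\]
Each $G_a$ with $a\le n$ is finite, positive and continuous. It is constant for $s\le z_a$, and it decreases strictly to $0$ on $[z_a,\infty)$.

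Set $T_0=-\infty$. By (\ref{density}), the conditional density of $T_a$ given $T_0,\dots,T_{a-1}$ is
\[
1_{t>T_{a-1}}\,\varphi_a(t)\,G_{a+1}(t)/G_a(T_{a-1}).
\]
So we may construct $T$ from independent uniform variables $U_1,\dots,U_n$ on $(0,1)$, by letting $T_a$ be the unique solution of
\[
G_a(T_a)=(1-U_a)\,G_a(T_{a-1}).
\]
This solution exceeds $\max\{T_{a-1},z_a\}$, and it is an increasing function of $U_a$ and of $T_{a-1}$. Thus $T$ is an increasing function of $(U_1,\dots,U_n)$ with values in $\mathcal{T}$. Harris's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the kernel $t\mapsto\nu_t$ from $\mathcal{T}$ to $S_n$. By Lemma \ref{compare}, it is monotone and each $\nu_t$ is associated. By Lemma \ref{thresholds}, the law of $T$ is associated. Lemma \ref{mixture} shows that the mixture $\EE[\nu_T]$ is associated, and by Theorem \ref{rep} this mixture is $\PP_\beta$.
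\end{proof}

\section{Extension to general costs}\label{S4}

In this last section the cost is arbitrary. Section \ref{S4.1} uses Theorem \ref{main} to compare other models with the $L^1$ model. Section \ref{S4.2} shows in three ways that the $L^1$ cost is distinguished by the correlation inequality.

\subsection{Cost matrices and stochastic comparison}\label{S4.1}

For a real $n\times n$ matrix $M=(M_{ij})$, let
\[
\mathbb{Q}_M(\sigma)\propto\exp\Big(-\sum_{i=1}^nM_{i\sigma(i)}\Big).
\]
For $p,q\in[n-1]$, put
\[
\Delta_{pq}(M):=M_{p,q+1}+M_{p+1,q}-M_{pq}-M_{p+1,q+1}.
\]
The matrix is called \emph{Monge} if all of these numbers are nonnegative.

Two matrices have the same $\Delta_{pq}$ exactly when they differ by a matrix of the form $(\alpha_i+\gamma_j)$. In particular,
\[
M_{ij}=\alpha_i+\gamma_j+\sum_{p\ge i,\ q<j}\Delta_{pq}(M)
\]
for suitable $\alpha$ and $\gamma$. Summing along $\sigma$ gives
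\begin{equation}\label{energy}
\mathbb{Q}_M(\sigma)\propto\exp\Big(-\sum_{p,q\in[n-1]}\Delta_{pq}(M)\,h_\sigma(p,q)\Big).
\end{equation}

Let $L_{ij}=|x_i-y_j|$. We have $|x-y|=\int(1_{x\le z}-1_{y\le z})^2\,dz$, and therefore
\begin{equation}\label{overlap}
\Delta_{pq}(L)=2\int1_{x_p\le z<x_{p+1}}\,1_{y_q\le z<y_{q+1}}\,dz .
\end{equation}
Thus $L$ is Monge, and $\PP_\beta=\mathbb{Q}_{\beta L}$.

\begin{corollary}\label{domination}
If $M-\beta L$ is Monge, then $\mathbb{Q}_M\preceq\PP_\beta$. In particular:
\begin{enumerate}
\item[(a)] $\PP_{\beta'}\preceq\PP_\beta$ whenever $\beta'\ge\beta$.
\item[(b)] If $x_i=y_i=i$, and $V$ is convex with $V(0)=0$ and $V(1)=1$, then $\PP_{V,\beta}\preceq\PP_\beta$.
\end{enumerate}
\end{corollary}

\begin{proof}
By (\ref{energy}), the density $\psi$ of $\mathbb{Q}_M$ with respect to $\PP_\beta$ is a decreasing function. For increasing $f$, Theorem \ref{main} gives
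\[
\mathbb{Q}_M(f)-\PP_\beta(f)=\Cov_{\PP_\beta}(f,\psi)\le0.
\]
Part (a) follows because $L$ is Monge.

For (b), consider the matrix with entries $V(|i-j|)-|i-j|$. Its $\Delta_{pq}$ vanishes when $p=q$. When $p\ne q$, it equals $V(u+1)+V(u-1)-2V(u)\ge0$, where $u=|p-q|$. So this matrix is Monge.
\end{proof}

\subsection{Characterizations of the $L^1$ cost}\label{S4.2}

We begin with two obstructions that are already present for three points.

\begin{lemma}\label{three}
Let $n=3$, and suppose that $\mathbb{Q}_{\beta M}$ is associated for every $\beta>0$. Then $\Delta_{12}(M)$ and $\Delta_{21}(M)$ are not both positive, and $\Delta_{11}(M)$ and $\Delta_{22}(M)$ are not both negative.
\end{lemma}

\begin{proof}
Write $a=e^{-\beta\Delta_{11}}$, $b=e^{-\beta\Delta_{22}}$, $u=e^{-\beta\Delta_{12}}$ and $v=e^{-\beta\Delta_{21}}$. By (\ref{energy}), the six permutations have the following relative weights:
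\[
\begin{array}{c|cccccc}
\sigma&123&213&132&312&231&321\\\hline
\text{weight}&1&a&b&abu&abv&abuv
\end{array}
\]
Let $Z$ be the sum of these weights.

The events $\{\sigma(1)\ne1\}$ and $\{\sigma(3)\ne3\}$ are increasing, and their covariance is
\[
Z^{-2}\,ab\,(u+v+uv-1).
\]
This is negative for large $\beta$ if $\Delta_{12},\Delta_{21}>0$.

The events $\{\sigma(1)=3\}$ and $\{\sigma(3)=1\}$ are also increasing, and their covariance is
\[
Z^{-2}\,abuv\,(1+a+b-ab).
\]
This is negative for large $\beta$ if $\Delta_{11},\Delta_{22}<0$.
\end{proof}

The first characterization is among all increasing cost functions.

\begin{theorem}\label{allV}
Let $V:[0,\infty)\to\mathbb{R}$ be nondecreasing. The measure (\ref{spatial}) is associated for all $n$, all point sets $(x_i)$ and $(y_j)$, and all $\beta>0$ if and only if $V$ is affine.
\end{theorem}

\begin{proof}
If $V(u)=V(0)+\lambda u$ with $\lambda\ge0$, apply Theorem \ref{main} to the points $\lambda x_i$ and $\lambda y_j$.

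For the converse, let $n=3$ and $M_{ij}=V(|x_i-y_j|)$. Given $w\ge s>0$, take $x_i=is$ and $y_j=w+js$. Then
\[
\Delta_{11}(M)=\Delta_{22}(M)=V(w+s)+V(w-s)-2V(w).
\]
By Lemma \ref{three}, this is nonnegative. So $V$ is midpoint convex, and since it is monotone, it is convex. Hence the slope $m(s)=(V(s)-V(0))/s$ is increasing in $s$.

Next take $x_i=y_i=is$. Then
\[
\Delta_{12}(M)=\Delta_{21}(M)=V(2s)+V(0)-2V(s)=2s\,(m(2s)-m(s)).
\]
Lemma \ref{three} gives $m(2s)\le m(s)$ for every $s>0$. An increasing function with this property is constant, so $V$ is affine.
\end{proof}

The second characterization is among Monge matrices. Recall that passing to a submatrix amounts to conditioning on some values of $\sigma$.

\begin{theorem}\label{monge}
For a Monge matrix $M$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\mathbb{Q}_{\beta M'}$ is associated for every square submatrix $M'$ of $M$ and every $\beta>0$.
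\item[(b)] There are no $p<p'$ and $q>q'$ such that $\Delta_{pq}(M)>0$ and $\Delta_{p'q'}(M)>0$.
\item[(c)] $M_{ij}=|x_i-y_j|+\alpha_i+\gamma_j$ for some real $\alpha_i,\gamma_j$ and some increasing sequences $(x_i)$, $(y_j)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{main} shows that (c) implies (a).

Suppose that (b) fails. Let $M'$ be the submatrix with rows $p,p+1,p'+1$ and columns $q',q'+1,q+1$. Each difference $\Delta_{kl}(M')$ is the sum of the differences of $M$ over the corresponding block. Hence
\[
\Delta_{12}(M')\ge\Delta_{pq}(M)>0,\qquad\Delta_{21}(M')\ge\Delta_{p'q'}(M)>0.
\]
By Lemma \ref{three}, (a) fails.

Finally, assume (b). The pairs $(p,q)$ with $\Delta_{pq}(M)>0$ can then be listed so that both coordinates increase. Following this list, lay consecutive intervals of lengths $\Delta_{pq}(M)/2$ along the line, starting at $0$. Let $x_i$ be the total length of the intervals with $p<i$, and let $y_j$ be the total length of those with $q<j$.

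Up to endpoints, $[x_p,x_{p+1}]$ is the union of the intervals with first coordinate $p$, and $[y_q,y_{q+1}]$ is the union of those with second coordinate $q$. By (\ref{overlap}), $\Delta_{pq}(L)=\Delta_{pq}(M)$ for all $p,q$. This gives (c).
\end{proof}

The third characterization keeps the points equally spaced and involves no conditioning.

\begin{proposition}\label{convex}
Let $x_i=y_i=i$. Let $V$ be convex and nondecreasing with $V(0)=0$, and suppose that $V$ is not linear on the nonnegative integers. Let $k\ge2$ be the least integer for which $\varepsilon:=V(k)-kV(1)>0$. If $n\ge2k-1$ and $\beta\varepsilon>3\log n!$, then $\PP_{V,\beta}$ is not associated.
\end{proposition}

\begin{remark}
For the $L^2$ cost, $k=2$ and $\varepsilon=2$. So the Mallows model with Spearman's rank correlation violates the inequality at low temperature for every $n\ge3$.
\end{remark}

\begin{proof}
Write $H(\sigma)=\sum_iV(|\sigma(i)-i|)$ and $\lambda=V(1)$. By convexity and the choice of $k$, integers $u\geq 0$ satisfy $V(u)=\lambda u$ for $u<k$, and $V(u)\ge\lambda u+\varepsilon$ for $u\ge k$. Consider the increasing events
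\begin{align*}
A&=\{h_\sigma(1,k-1)\ge1\}=\{\sigma(1)\ge k\},\\
B&=\{h_\sigma(2k-2,k)\ge k-1\}=\{\sigma(i)\le k\text{ for some }i\ge2k-1\}.
\end{align*}
They contain the transpositions $(1,k)$ and $(k,2k-1)$, respectively. Each of these transpositions has $H=2\lambda(k-1)$.

Let $\sigma\in A\cap B$. Then $h_\sigma(p,p)\ge1$ for all $1\le p\le2k-2$, and so
\[
\sum_i|\sigma(i)-i|=2\sum_ph_\sigma(p,p)\ge4(k-1).
\]
Moreover, some displacement of $\sigma$ is at least $k$, since otherwise we would have $\sigma(1)=k=\sigma(2k-1)$. Hence $H(\sigma)\ge4\lambda(k-1)+\varepsilon$.

The normalizing constant of $\PP_{V,\beta}$ lies between $1$ and $n!$. Therefore
\[
\PP_{V,\beta}(A\cap B)\le n!\,e^{-4\beta\lambda(k-1)-\beta\varepsilon}
<(n!)^{-2}e^{-4\beta\lambda(k-1)}\le\PP_{V,\beta}(A)\,\PP_{V,\beta}(B).\qedhere
\]
\end{proof}

The results above leave open the strictly concave costs with $x_i=y_i$, and the fixed point case $V(u)=1_{u>0}$ of \cite{JLL}. For these costs, the counterexamples in Theorem \ref{allV} use two different point sets.

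\begin{thebibliography}{99}

\bibitem{AD}
{\sc Andersen, H.~C., and Diaconis, P.}
Hit and run as a unifying device.
{\em J. Soc. Fr. Stat. \& Rev. Stat. Appl. 148}, 4 (2007), 5--28.

\bibitem{BR}
{\sc Biskup, M., and Richthammer, T.}
Gibbs measures on permutations over one-dimensional discrete point sets.
{\em Ann. Appl. Probab. 25}, 2 (2015), 898--929.

\bibitem{BB}
{\sc Bj\"orner, A., and Brenti, F.}
{\em Combinatorics of Coxeter groups}.
Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{DGH}
{\sc Diaconis, P., Graham, R., and Holmes, S.~P.}
Statistical problems involving permutations with restricted positions.
In {\em State of the art in probability and statistics}, IMS Lecture Notes Monogr. Ser. 36, 2001, pp.~195--222.

\bibitem{DH}
{\sc Drogin, R., and Hern\'andez, F.}
Exponential localization of spatial random permutations in one dimension.
arXiv:2603.01242 (2026).

\bibitem{EPW}
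{\sc Esary, J.~D., Proschan, F., and Walkup, D.~W.}
Association of random variables, with applications.
{\em Ann. Math. Statist. 38} (1967), 1466--1474.

\bibitem{FDS}
{\sc Fishburn, P.~C., Doyle, P.~G., and Shepp, L.~A.}
The match set of a random permutation has the FKG property.
{\em Ann. Probab. 16} (1988), 1194--1214.

\bibitem{FKG}
{\sc Fortuin, C.~M., Kasteleyn, P.~W., and Ginibre, J.}
Correlation inequalities on some partially ordered sets.
{\em Comm. Math. Phys. 22} (1971), 89--103.

\bibitem{FM}
{\sc Fyodorov, Y.~V., and Muirhead, S.}
The band structure of a model of spatial random permutation.
{\em Probab. Theory Related Fields 179} (2021), 543--587.

\bibitem{GJ}
{\sc Goulden, I.~P., and Jackson, D.~M.}
Immanants of combinatorial matrices.
{\em J. Algebra 148} (1992), 305--324.

\bibitem{Har}
{\sc Harris, T.~E.}
A lower bound for the critical probability in a certain percolation process.
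{\em Proc. Cambridge Philos. Soc. 56} (1960), 13--20.

\bibitem{Har2}
{\sc Harris, T.~E.}
A correlation inequality for Markov processes in partially ordered state spaces.
{\em Ann. Probab. 5} (1977), 451--454.

\bibitem{JLL}
{\sc Johnson, J.~R., Leader, I., and Long, E.}
Correlation for permutations.
{\em J. Combin. Theory Ser. A 175} (2020), 105260.

\bibitem{Kle}
{\sc Kleitman, D.~J.}
Families of non-disjoint subsets.
{\em J. Combinatorial Theory 1} (1966), 153--155.

\bibitem{Lac}
{\sc Lacoin, H.}
Mixing time and cutoff for the adjacent transposition shuffle and the simple exclusion.
{\em Ann. Probab. 44} (2016), 1426--1487.

\bibitem{Mal}
{\sc Mallows, C.~L.}
Non-null ranking models. I.
{\em Biometrika 44} (1957), 114--130.

\bibitem{PW}
{\sc Peres, Y., and Winkler, P.}
Can extra updates delay mixing?
{\em Comm. Math. Phys. 323} (2013), 1007--1016.

\bibitem{Ste}
{\sc Stembridge, J.~R.}
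Immanants of totally positive matrices are nonnegative.
{\em Bull. London Math. Soc. 23} (1991), 422--428.

\bibitem{Wil}
{\sc Wilson, D.~B.}
Mixing times of lozenge tiling and card shuffling Markov chains.
{\em Ann. Appl. Probab. 14} (2004), 274--325.

\bibitem{Zho}
{\sc Zhong, C.}
Mallows permutation models with $L^1$ and $L^2$ distances I: hit and run algorithms and mixing times.
arXiv:2112.13456 (2021).

\bibitem{Zho2}
{\sc Zhong, C.}
Cycle structure of Mallows permutation model with the $L^1$ distance.
arXiv:2312.15833.

\end{thebibliography}

\end{document}
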